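\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbf I}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp stability conditions for immune status]{Sharp conditions for asymptotic stability in a general model of immune status}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Immune status, stochastic semigroup, asymptotic stability, sweeping, regeneration, integral test}
\subjclass[2020]{47D06; 60J76; 60K15; 92D30}

\begin{abstract}
We study a model of waning and boosting of immunity in which the time between infections has a general density depending on the antibody level. Pich\'or and Rudnicki found sufficient conditions for asymptotic stability of its stochastic semigroup. We give a necessary and sufficient condition, using only the assumptions that define the model. Under a finite variance and a monotonicity hypothesis, stability is decided by one explicit integral, also in the critical case. Neither hypothesis can be dropped. We also prove exponential convergence and a sweeping property conjectured by Pich\'or and Rudnicki.
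\end{abstract}

\maketitle

\section{Introduction}
For many diseases the protection acquired through infection is temporary. The concentration of antibodies, called the \emph{immune status}, rises at each infection and then slowly declines. A basic question is whether its distribution in a population settles down, and how fast.

In the model of Diekmann, de Graaf, Kretzschmar and Teunis \cite{DGKT} the immune status $\xi_t$ obeys $x'=F(x)$ between infections, and an infection at level $z$ raises it to $G(z)$. Infections form a Poisson process. Stability of this model was studied in \cite{DGKT,PR20}, and exponential convergence for a class of functions $G$ was obtained in \cite{FDG}.

Pich\'or and Rudnicki \cite{PR} allowed the time to the next infection to have a general density $q(x,\cdot)$, where $x$ is the level just after the last infection. Their main result \cite[Theorems 11 and 13]{PR} is asymptotic stability of the associated semigroup. They assume that $q(x,a)>0$ for all $a$ beyond some threshold and that the mean waiting time is bounded. On an unbounded state space they also assume that $F(x)\to-\infty$ and that $G(x)-x$ is bounded.

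Our goal is to find the exact range of stability. The relevant quantity is
\[
J(z)=\int_z^{G(z)}\frac{ds}{|F(s)|},
\]
the time in which a boost received at level $z$ wears off. The hypotheses of \cite{PR} force $J(z)\to0$, whereas stability is lost only when $J$ reaches the mean waiting time. To locate the boundary, let $\theta(z)$ be the supremum of all $\vartheta\ge0$ such that
\begin{equation}\label{char}
\Lambda(z,\vartheta):=e^{\vartheta J(z)}\int_0^\infty e^{-\vartheta a}q(G(z),a)\,da\le1 .
\end{equation}
We prove the following results.
\begin{itemize}
\item Asymptotic stability is equivalent to three conditions: a common accessible level, non-lattice durations of cycles, and positive recurrence (Theorem~\ref{t:iff}). None of the above hypotheses of \cite{PR} is assumed. An explicit consequence, Theorem~\ref{t:explicit}, contains both stability theorems of \cite{PR}.
\item Suppose that the first two conditions hold, that arbitrarily high levels are accessible, that the waiting times satisfy a uniform variance condition, and that $\theta$ is eventually monotone. Then the semigroup is asymptotically stable if and only if
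\[
\int^\infty\exp\Big(-\int^z\frac{\theta(s)}{|F(s)|}\,ds\Big)\frac{dz}{|F(z)|}<\infty
\]
(Theorem~\ref{t:test}). This test is false without monotonicity and false for infinite variance.
\item Under the hypotheses of \cite{PR}, and more generally, exponential moments of $q$ give an exponential rate of convergence (Theorem~\ref{t:rate}).
\item The strong sweeping property conjectured in \cite[Remark 15]{PR} holds (Theorem~\ref{t:sweep}).
\end{itemize}

The first difficulty is that without positivity of $q$ the semigroup need not be partially integral, so the method of \cite{PR} does not apply. We use instead the splitting technique of Athreya, Ney and Nummelin \cite{AN,Num}, together with Foster--Lyapunov functions \cite{MT}. The lattice obstruction is familiar from Markov renewal theory \cite{Als}.

The second difficulty is the critical case, which is an instance of Lamperti's problem on chains with asymptotically zero drift \cite{Lam,MAI,DKW}. The closest work is that of Denisov, Korshunov and Wachtel \cite{DKW}. They classify such chains with test functions of the form $\int\exp(\int r)$, where $r$ describes the ratio of the drift to the second moment. We borrow this form, but use the exact Cram\'er root $\theta$. The errors then telescope, and second moments suffice for an equivalence.

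The paper is organized as follows. Section~\ref{s:model} describes the model, and Section~\ref{s:renewal} recalls facts from renewal theory. Section~\ref{s:reg} constructs regeneration times. Sections~\ref{s:sweep}--\ref{s:rate} treat sweeping, stability and the rate of convergence. The integral test is proved in Section~\ref{s:test}, and the last section contains examples.

\section{Description of the model}\label{s:model}
Put $\Phi(x,a)=\int_a^\infty q(x,s)\,ds$ and $M(x)=\int_0^\infty\Phi(x,a)\,da\le\infty$. Throughout the paper we make the basic assumptions of \cite{PR}:
\begin{itemize}
\item[(A1)] $F\in C^1[0,\infty)$, $F(0)=0$, and $F<0$ on $(0,\infty)$;
\item[(A2)] $G\in C^1[0,\infty)$ and $G(x)>x$ for all $x\ge0$;
\item[(A3)] $G'\neq0$ almost everywhere;
\item[(A4)] $q$ is continuous and each $q(x,\cdot)$ is a probability density on $[0,\infty)$;
\item[(A5)] for some $\varepsilon>0$ we have $\Phi(x,\varepsilon)>\varepsilon$ for all $x$.
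\end{itemize}
By (A5), infection times do not accumulate and $M\ge\varepsilon^2$.

Let $\pi_a$ be the flow of $x'=F(x)$. Fix a non-degenerate interval $\II\subset(0,\infty)$, closed in $\mathbb R$, such that $G(\pi_ax)\in\II$ whenever $x\in\II$ and $q(x,a)>0$. One may take $[\min G,\infty)$, or the interval used in \cite{PR}. Conditions on $q$ are needed only for $x\in\II$.

Write $\eta_t=(x,a)$ if the last infection left the level at $x$ and took place $a$ units of time before $t$. Thus $\xi_t=\pi_ax$. The process $\eta_t$ is Markov on
\[
X=\{(x,a)\in\II\times[0,\infty)\colon\Phi(x,a)>0\}.
\]
If $\eta_0$ has density $f$, then $\eta_t$ has a density $P(t)f$, and $\{P(t)\}_{t\ge0}$ is a stochastic semigroup on $L^1(X)$ \cite[Sections 2--4]{PR}. It is \emph{asymptotically stable} if there is a density $f_*$ with $\|P(t)f-f_*\|\to0$ for every density $f$. It is \emph{sweeping} from a set $B$ if $\int_BP(t)f\to0$ for every density $f$. We put $X_r=\{(x,a)\in X\colon x\le r\}$. The letter $C$ denotes constants whose value may change.

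Let $H(x)=\int_1^xds/|F(s)|$. Then $H(\pi_ax)=H(x)-a$ and $J=H\circ G-H$. After an infection that leaves the level at $x$, the next one occurs at a level with distribution $k(x,z)\,dH(z)$, where
\[
k(x,z)=q(x,H(x)-H(z))\,\one_{\{z<x\}},\qquad x\in\II,\ z>0 .
\]
The function $k$ is lower semicontinuous.

Let $t_0<t_1<\dots$ be the infection times after time $0$, and let $Z_n=\xi_{t_n^-}$. Then $(Z_n)$ is a Markov chain on $\mathcal Z=\{z>0\colon G(z)\in\II\}$ with kernel $\mathsf T(z,dz')=k(G(z),z')\,dH(z')$. If $\eta_0=(x,a)$, then
\begin{equation}\label{clock}
t_n+H(Z_n)=H(x)-a+\sum_{i<n}J(Z_i).
\end{equation}
We write $\PP_z$ for the law of the chain with $Z_0=z$, and we put $m(z)=M(G(z))=\EE_z(t_1-t_0)$.

A \emph{path} from $x\in\II$ to $z$ is a sequence $z_1,\dots,z_n=z$ with $k(x,z_1)>0$ and $k(G(z_i),z_{i+1})>0$ for $i<n$. This is an open condition on $(x,z_1,\dots,z_n)$. The \emph{duration} of the path is $H(x)-H(z)+\sum_{i<n}J(z_i)$. Let $\mathcal R(x)$ be the open set of endpoints of paths from $x$. A \emph{cycle} at $z$ is a path from $G(z)$ to $z$, and its duration equals $\sum_{i\le n}J(z_i)$. We consider two conditions:
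\begin{itemize}
\item[(I)] there is a level $z_*$ which belongs to $\mathcal R(x)$ for every $x\in\II$;
\item[(N)] the durations of cycles at $z_*$ are not all contained in one lattice $\ell\mathbb Z$, $\ell>0$.
\end{itemize}
Under (I) we put $\mathcal R_*=\mathcal R(G(z_*))$. The positivity hypothesis (B1) of \cite{PR} implies the weaker condition
\begin{itemize}
\item[(B0)] $\Phi(x,a)>0$ for all $x\in\II$ and $a\ge0$.
\end{itemize}
The next lemma uses the same observation about low levels as \cite[Proposition 7]{PR}.

\begin{lemma}\label{l:B0}
Condition {\rm(B0)} implies {\rm(I)} and {\rm(N)}. Moreover, there is a cycle $(z,z_*)$ with $J'(z)\ne0$.
\end{lemma}

\begin{proof}
For every $x\in\II$ there are arbitrarily small $z$ with $k(x,z)>0$. In particular $G(0)\in\II$. Choose $z_*$ with $k(G(0),z_*)>0$. Then $k(G(z),z_*)>0$ for all small $z\in\mathcal Z$, which gives (I).

Taking $x=G(z_*)$ we obtain cycles $(z,z_*)$ with $z$ arbitrarily small. For small $z$,
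\[
J'(z)=\frac{G'(z)}{|F(G(z))|}-\frac1{|F(z)|}<0 .
\]
Hence the durations $J(z)+J(z_*)$ fill an interval.
\end{proof}

\section{Results from renewal theory}\label{s:renewal}
We use the following classical facts. For (a) and (b) see \cite[Chapter XI]{Fel}. Part (c) is Stone's decomposition with an exponential remainder \cite[Theorem VII.2.10]{Asm}.

\begin{theorem}\label{t:ren}
Let $L$ be a random variable with values in $(0,\infty]$ and mean $\mu$. Let $\mathcal U$ be its renewal measure on $[0,\infty)$, including the unit atom at $0$. For $g\in C_c(0,\infty)$ the function $g*\mathcal U$ is bounded, and the following hold.
\begin{itemize}
\item[(a)] If $\mu=\infty$, then $g*\mathcal U(t)\to0$.
\item[(b)] If $\mu<\infty$ and $L$ is not concentrated on any $\ell\mathbb Z$, then $g*\mathcal U(t)\to\mu^{-1}\int g$.
\item[(c)] If $L$ has a finite exponential moment and its law has a non-zero absolutely continuous part, then $\mathcal U=v(t)\,dt+\mathcal U_2$ with $\mathcal U_2\ge0$ and
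\[
|v(t)-\mu^{-1}|+\mathcal U_2[t,\infty)\le Ce^{-\gamma t}\quad\text{for some }\gamma>0 .
\]
\end{itemize}
\end{theorem}

\section{Regeneration}\label{s:reg}
In this section we assume (I). Fix a cycle $z_1^*,\dots,z_l^*=z_*$ with $l\ge2$. There are a neighbourhood $O$ of $G(z^*_{l-1})$, open in $\II$, an interval $\Delta=(z_-,z_+)\ni z_*$ with $z_->0$, and $c_0>0$ such that $k\ge2c_0$ on $O\times\Delta$. Let $\nu$ be the probability measure on $\Delta$ proportional to $dH$.

At time $t_{n+1}$, $n\ge0$, we \emph{mark} the index $n+1$, using an independent coin, with probability
\[
\frac{c_0\,\one_O(G(Z_n))\,\one_\Delta(Z_{n+1})}{k(G(Z_n),Z_{n+1})}\le\frac12 .
\]
Given the history up to $t_n$, a mark has probability $c_0(H(z_+)-H(z_-))$ if $G(Z_n)\in O$. Given that history and the mark, $Z_{n+1}$ has law $\nu$.

Let $N=N_0<N_1<\dots$ be the marked indices, with the value $\infty$ when there are no more marks. The chain killed at $N$ has the kernel
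\[
\mathsf Q(z,dz')=\mathsf T(z,dz')-c_0\one_O(G(z))\one_\Delta(z')\,dH(z').
\]
Define
\begin{equation}\label{mu}
\rho=\sum_{n\ge0}\nu\mathsf Q^n,\qquad \mu=\int m\,d\rho=\sum_{n\ge0}\int\mathsf Q^nm\,d\nu .
\end{equation}

\begin{lemma}\label{l:visits}
For each $r>0$ the function $u_r=\sum_{n\ge0}\mathsf Q^n\one_{(0,r]}$ is bounded. In particular $\rho((0,r])<\infty$. Almost surely, $Z_n\to\infty$ if and only if there are finitely many marks.
\end{lemma}

\begin{proof}
For $n\ge1$ and $x\in\II$ let
\[
p_n(x)=\int k(x,z_1)k(G(z_1),z_2)\cdots k(G(z_{n-1}),z_n)\one_O(G(z_n))\prod_i dH(z_i).
\]
By Fatou's lemma $p_n$ is lower semicontinuous. For each $x$ some $p_n(x)$ is positive, because a path from $x$ to $z_*$ can be continued by $z_1^*,\dots,z^*_{l-1}$. The set $G([0,r])\cap\II$ is compact. So there are $n_r$ and $c_r>0$ with $\PP_z(N\le n_r)\ge c_r$ for all $z\in\mathcal Z\cap(0,r]$.

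Thus each visit to $(0,r]$ is followed by a mark within $n_r$ steps with conditional probability at least $c_r$. This gives $u_r\le n_r/c_r$. It also shows that infinitely many visits to $(0,r]$ produce infinitely many marks. Conversely, $Z_n\in\Delta$ at every marked index.
\end{proof}

Put $S_j=t_{N_j}+H(Z_{N_j})-H(z_+)$, and $S_j=\infty$ if $N_j=\infty$. This is the moment at which the level falls through $z_+$ before the infection $N_j$, so $0\le S_j\le t_{N_j}$. By \eqref{clock}, $S_j$ does not involve $Z_{N_j}$.

Consequently, on $\{N_j<\infty\}$ the process after $t_{N_j}$, with time counted from $S_j$, is independent of $S_0,\dots,S_j$. Its law $\PP_\nu$ is that of the process with $Z_0\sim\nu$ and $t_0=H(z_+)-H(Z_0)$. The $S_j$ therefore form a delayed renewal process, whose increments have the $\PP_\nu$-law of
\[
L=\sum_{n<N}J(Z_n)\quad\text{if }N<\infty,\qquad L=\infty\quad\text{otherwise}.
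\]
Let $\mathcal U$ be the renewal measure of $L$. With $t_\infty=\infty$, define measures on $X$ by
\begin{gather*}
K_s(B)=\PP_\nu(t_0\le s<t_N,\ \eta_s\in B),\\
\Gamma_t=\int_{[0,t]}K_{t-s}\,\mathcal U(ds),\qquad\Pi=\int_0^\infty K_s\,ds .
\end{gather*}
Then $\Gamma_t(B)=\PP_\nu(t_0\le t,\ \eta_t\in B)$, so $\Gamma_t(X)\le1$. Summing over the periods between infections gives
\begin{equation}\label{Pi}
\Pi(B)=\int\rho(dz)\int_0^\infty\one_B(G(z),a)\,\Phi(G(z),a)\,da .
\end{equation}
Moreover,
\[
\Pi(X)=\mu=\EE_\nu(t_N-t_0)=\EE_\nu L .
\]
In the last equality both sides are infinite if $\PP_\nu(N=\infty)>0$. Otherwise $t_N-t_0=L+H(Z_0)-H(Z_N)$, and both $Z_0$ and $Z_N$ have law $\nu$.

\begin{lemma}\label{l:rep}
If $\eta_0$ has density $f$, then $S_0$ has a density $g$ on $\{N<\infty\}$, and
\begin{equation}\label{rep}
\int_BP(t)f=\PP(t<t_N,\ \eta_t\in B)+\int_0^tg(s)\Gamma_{t-s}(B)\,ds .
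\end{equation}
\end{lemma}

\begin{proof}
Given $\eta_0=(x,a)$, the chain and its marks have the law for $\eta_0=(x,0)$ conditioned on $H(x)-H(Z_0)>a$. Their joint law with $(x,a)$ is therefore absolutely continuous with respect to a measure under which $a$ is Lebesgue distributed and independent of all the rest. By \eqref{clock}, $S_0+a$ is a function of the rest. Fubini's theorem gives the density $g$. Formula \eqref{rep} follows by conditioning on $S_0$.
\end{proof}

\begin{lemma}\label{l:lattice}
Under {\rm(N)} the variable $L$ is not concentrated on any $\ell\mathbb Z$. Under {\rm(B0)}, with $z_*$ from Lemma~\ref{l:B0}, its law has a non-zero absolutely continuous part.
\end{lemma}

\begin{proof}
Let $d_*$ be the duration of the fixed cycle. Precede this cycle by any cycle at $z_*$ of duration $d$, or by nothing, in which case $d=0$. With positive $\PP_\nu$-probability the chain starts near $z_*$, stays as close as we wish to the resulting path, and receives its first mark at the last step. Hence $d_*$ and $d_*+d$ lie in the support of $L$, and the first assertion follows.

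For the second assertion use the cycle from Lemma~\ref{l:B0}. On the event just described $(Z_0,\dots,Z_{N-1})$ has a density, and $L$ has a non-zero derivative in $Z_1$.
\end{proof}

\section{Invariant density and sweeping}\label{s:sweep}

\begin{theorem}\label{t:sweep}
Assume {\rm(A1)--(A5)} and {\rm(I)}.
\begin{itemize}
\item[(a)] If $\mu<\infty$, then $\rho\mathsf T=\rho$, and $\Pi/\mu$ has a density $f_*$ which is invariant under the semigroup.
\item[(b)] If $\mu=\infty$, there is no invariant density and the semigroup is sweeping from bounded sets. It is also sweeping from $X_r$ whenever $M$ is bounded on $\II\cap[0,r]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Here $N<\infty$ $\PP_\nu$-a.s.\ and $Z_N\sim\nu$. Thus
\[
\rho\mathsf T(B)=\EE_\nu\sum_{n=1}^N\one_B(Z_n)=\rho(B).
\]
The measure $\rho$ is absolutely continuous, hence so is $\Pi$, by \eqref{Pi} and (A3). The Markov property gives
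\[
\mu\int_BP(s)f_*=\EE_\nu\int_{t_0}^{t_N}\one_B(\eta_{t+s})\,dt .
\]
The right-hand side equals
\[
\Pi(B)+\EE_\nu\int_0^s\big(\one_B(\eta_{t_N+t})-\one_B(\eta_{t_0+t})\big)\,dt .
\]
The last term vanishes, because the processes after $t_0$ and after $t_N$ have the same law.

(b) Let $B$ be one of the sets in the statement. Then $B\subset X_r$ for some $r$. Since $G(z)>z$, formula \eqref{Pi} and Lemma~\ref{l:visits} give $\Pi(B)<\infty$.

The first term in \eqref{rep} tends to zero, because almost surely either $t_N<\infty$ or $Z_n\to\infty$. The second term equals
\[
\int_0^t(g*\mathcal U)(t-s)K_s(B)\,ds .
\]
If $g\in C_c(0,\infty)$, it tends to zero by Theorem~\ref{t:ren}(a) and dominated convergence. The general case follows by approximating $g$ in $L^1$, since $\Gamma_t(X)\le1$. Sweeping from all bounded sets excludes an invariant density.
\end{proof}

In particular, under (B0) and with $M$ locally bounded, the absence of an invariant density implies sweeping from every $X_r$. This contains the statement conjectured in \cite[Remark 15]{PR}, where a different argument is sketched informally.

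\section{Asymptotic stability}\label{s:stab}
Let $e(x)$ be the probability that $Z_n\to\infty$ when $\eta_0=(x,0)$. We have $e(x)=\int k(x,z)e(G(z))\,dH(z)$, so $e$ is lower semicontinuous. Our recurrence condition is
\begin{itemize}
\item[(R)] the series \eqref{mu} for $\mu$ converges, and $e=0$ on $\II$.
\end{itemize}

\begin{theorem}\label{t:iff}
Assume {\rm(A1)--(A5)}. The semigroup $\{P(t)\}_{t\ge0}$ is asymptotically stable if and only if {\rm(I)}, {\rm(N)} and {\rm(R)} hold.
\end{theorem}

\begin{proof}
Assume the three conditions. By Lemma~\ref{l:visits}, $N<\infty$ a.s.\ for every initial density. So the first term in \eqref{rep} tends to zero uniformly in $B$, and $\int g=1$. For $\tilde g\in C_c(0,\infty)$, extend $\tilde g*\mathcal U$ by zero to negative arguments. In total variation,
\[
\Big\|\int_0^t\tilde g(s)\Gamma_{t-s}\,ds-\frac{\int\tilde g}{\mu}\,\Pi\Big\|
\le\int_0^\infty\Big|(\tilde g*\mathcal U)(t-s)-\frac{\int\tilde g}{\mu}\Big|K_s(X)\,ds .
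\]
This tends to zero by Lemma~\ref{l:lattice}, Theorem~\ref{t:ren}(b) and dominated convergence. Letting $\tilde g\to g$ in $L^1$, we obtain $P(t)f\to f_*$.

Conversely, assume that $P(t)f\to f_*$ for every density $f$.

\emph{Condition} (I). Take $x_*$ in the support of the first marginal of $f_*$, and take $z_*$ with $k(x_*,z_*)>0$. Fix $x\in\II$. The set $A=G(\mathcal R(x))$ is $\sigma$-compact and contains an interval, by (A3). Once the first coordinate of $\eta_t$ is in $A$, it stays there almost surely. Hence $f_*$ is concentrated on $A\times[0,\infty)$, and $x_*\in\overline A$. So $k(x',z_*)>0$ for some $x'\in A$, which gives $z_*\in\mathcal R(x)$.

From now on $z_*$ may be any level satisfying (I).

\emph{Condition} (R). Theorem~\ref{t:sweep} gives $\mu<\infty$. If $e\ne0$, then $e>0$ on a set of positive measure. Take an initial density $f>0$. The probability that $Z_n\to\infty$ is
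\[
\beta=\iint_X\frac{f(x,a)}{\Phi(x,a)}\int_a^\infty q(x,s)e(G(\pi_sx))\,ds\,dx\,da .
\]
The inner integral tends to $e(x)$ as $a\to0$, so $\beta>0$. Then $\int_{X_r}f_*\le1-\beta$ for every $r$, which is impossible.

\emph{Condition} (N). Suppose that all cycles at $z_*$ have durations in $\ell\mathbb Z$. For $x\in A=G(\mathcal R_*)$ let $\psi(x)\in\mathbb R/\ell\mathbb Z$ be the duration of a path from $x$ to $z_*$. It does not depend on the path, because one common initial segment turns all such paths into cycles at $z_*$.

The function $\psi+(-H)$ is locally constant, so $\psi$ is measurable. If $a>0$ and $q(x,a)>0$, then $\psi(x)=a+\psi(G(\pi_ax))$. Therefore
\[
\varphi(x,a)=\exp\big(2\pi i(a-\psi(x))/\ell\big)
\]
does not change at infections. For a density $f$ concentrated on $A\times[0,\infty)$ we obtain $\int\varphi\,P(t)f=e^{2\pi it/\ell}\int\varphi f$. Choosing $f$ with $\int\varphi f\ne0$ contradicts convergence.
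\end{proof}

\begin{remark}
If $G(\mathcal R_*)$ is dense in $\II$, then $\mu<\infty$ alone implies (R). Indeed, under $\PP_\nu$ there are then infinitely many marks, so $Z_n\to\infty$ has probability zero. On the other hand, $G(Z_n)$ enters any non-empty open subset of $\II$ with positive probability. So the open set $\{e>0\}$ is empty.

In the setting of \cite{PR} this density condition holds, since there $\II$ is the smallest closed invariant set containing $G(0)$. Stability is then equivalent to $\mu<\infty$.
\end{remark}

We now turn to explicit conditions.

\begin{lemma}\label{l:foster}
Assume {\rm(I)}. Let $V_0$ and $h$ be non-negative measurable functions on $\mathcal Z$, with $V_0$ bounded on bounded sets and $m\le Ch$. Suppose that
\[
\mathsf TV_0\le V_0-h+b\one_{(0,r]}
\]
for some $b,r>0$. Then $V=V_0+bu_r$ satisfies $\mathsf QV\le V-h$, and {\rm(R)} holds.
\end{lemma}

\begin{proof}
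The inequality follows from $\mathsf Q\le\mathsf T$ and $\mathsf Qu_r=u_r-\one_{(0,r]}$. Iterating it gives $\sum_n\mathsf Q^nm\le CV$. Hence $\mu<\infty$. Since $m\ge\varepsilon^2$, we also have $\EE_zN<\infty$ for every $z$. So there are infinitely many marks almost surely, and $e=0$.
\end{proof}

Let $W(z)=e^{\vartheta H(z)}$. Consider the condition
\begin{itemize}
\item[(E)] for some $\vartheta>0$ we have $\limsup_{z\to\infty}\Lambda(z,\vartheta)<1$, and $m\le C(1+W)$ on $\mathcal Z$.
\end{itemize}
Its first part is void if $\II$ is bounded.

\begin{theorem}\label{t:explicit}
Assume {\rm(A1)--(A5)} and {\rm(E)}. Then {\rm(I)} implies {\rm(R)}. Hence the semigroup is asymptotically stable if and only if {\rm(I)} and {\rm(N)} hold, and in particular it is stable under {\rm(B0)}.

Condition {\rm(E)} holds if $M$ is bounded and either $\II$ is bounded or, for some $A>0$,
\begin{equation}\label{load}
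\limsup_{z\to\infty}\Big(J(z)-\int_0^A\Phi(G(z),a)\,da\Big)<0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\mathsf TW=\Lambda(\cdot,\vartheta)W\le W\circ G$. Thus $\mathsf TW$ is bounded on bounded sets, and $\mathsf TW\le\lambda W$ above some level $r$, where $\lambda<1$. Above this level $W\ge W(r)>0$. So Lemma~\ref{l:foster} applies with $h=1+W$ and with $V_0$ a large multiple of $W$. Now use Theorem~\ref{t:iff} and Lemma~\ref{l:B0}.

Suppose that \eqref{load} holds, and let $\tau$ have density $q(G(z),\cdot)$. For large $z$ the variable $\chi=J(z)-\min(\tau,A)$ lies in $[-A,A]$ and has mean at most $-d$, for a fixed $d>0$. For small $\vartheta$,
\[
\Lambda(z,\vartheta)\le\EE e^{\vartheta\chi}\le1-d\vartheta+A^2\vartheta^2<1 .\qedhere
\]
\end{proof}

Theorems 11 and 13 of \cite{PR} are special cases. There (B0) holds and $M$ is bounded. If $\II$ is unbounded, then
\[
J(z)\le\frac{G(z)-z}{\inf_{s\ge z}|F(s)|}\to0 ,
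\]
so \eqref{load} holds with $A=\varepsilon$.

\section{Rate of convergence}\label{s:rate}

\begin{theorem}\label{t:rate}
Assume {\rm(A1)--(A5)}, {\rm(B0)} and {\rm(E)}. Suppose that $J$ is bounded on $\mathcal Z\cap[1,\infty)$ and that, for some $\gamma_0\in(0,\vartheta]$,
\begin{equation}\label{expm}
\int_0^\infty e^{\gamma_0a}q(G(z),a)\,da\le C(1+W(z)),\qquad z\in\mathcal Z .
\end{equation}
Then there are $C,\gamma>0$ such that for every density $f$ and all $t\ge0$,
\[
\|P(t)f-f_*\|\le Ce^{-\gamma t}\int_X\omega f,
\]
where
\[
\omega(x,a)=W(x)+\frac1{\Phi(x,a)}\int_a^\infty e^{\gamma_0(s-a)}q(x,s)\,ds .
\]
\end{theorem}

\begin{proof}
The previous proof gives a function $V$ with $0\le V\le C(1+W)$ and $\mathsf QV\le V-(1+W)$. For $0<\gamma\le\gamma_0$ put $\tau=t_1-t_0$ and
\[
\mathsf Q_\gamma\phi(z)=\EE_z[e^{\gamma\tau}\phi(Z_1);\,N>1].
\]
We have $e^{\gamma\tau}\le1+(\gamma/\gamma_0)e^{\gamma_0\tau}$ and $e^{\gamma_0\tau}W(Z_1)\le W(G(z))$. The bound on $J$ gives $W\circ G\le C(1+W)$. Together with \eqref{expm}, this shows that for small $\gamma$,
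\[
\mathsf Q_\gamma V\le\mathsf QV+C\gamma(1+W)\le V-\tfrac12(1+W).
\]
Hence $\sum_n\mathsf Q_\gamma^n(1+W)\le2V$. Using \eqref{expm} once more,
\[
\EE_ze^{\gamma(t_N-t_0)}\le\sum_{n\ge0}\EE_z[e^{\gamma(t_{n+1}-t_0)};\,n<N]\le C(1+W(z)).
\]
If $\eta_0=(x,a)$, then $e^{\gamma t_0}W(Z_0)\le W(x)$. So $\EE e^{\gamma t_N}\le C\int\omega f$ when $\eta_0$ has density $f$.

Similarly $\EE_\nu e^{\gamma t_N}<\infty$. Therefore $K_s(X)\le Ce^{-\gamma s}$, and $L\le t_N$ has an exponential moment. By Lemma~\ref{l:lattice}, Theorem~\ref{t:ren}(c) applies. After decreasing $\gamma$ we obtain
\begin{multline*}
\|\Gamma_t-\Pi/\mu\|\le\int_0^t|v(t-s)-\mu^{-1}|K_s(X)\,ds+\mu^{-1}\int_t^\infty K_s(X)\,ds\\
+\int_{[0,t]}K_{t-s}(X)\,\mathcal U_2(ds)\le Ce^{-\gamma t}.
\end{multline*}
Finally, \eqref{rep} and $S_0\le t_N$ give
\[
\|P(t)f-f_*\|\le2\PP(t_N>t)+C\,\EE e^{-\gamma(t-S_0)}\le Ce^{-\gamma t}\,\EE e^{\gamma t_N}.\qedhere
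\]
\end{proof}

Under the hypotheses of \cite{PR} it is thus enough to add a uniform exponential moment of $q$. Some condition of this kind is necessary. If $f$ vanishes for $a>1$, then $P(t)f$ vanishes for $a>t+1$, so exponential convergence forces an exponential tail of $f_*$ in $a$.

\section{Integral test}\label{s:test}
In this section we assume (I), that $\mathcal R_*$ is unbounded, and
\begin{itemize}
\item[(V)] $\Phi(x,a)\le\overline\Phi(a)$ for a non-increasing function $\overline\Phi\le1$ with $\int_0^\infty a\overline\Phi(a)\,da<\infty$, and the variances of the densities $q(x,\cdot)$ are bounded away from zero.
\end{itemize}
If $q$ does not depend on $x$, then (V) just means finite variance. In that case $\theta(z)$ is a non-increasing function of $J(z)$, so $\theta$ is monotone whenever $J$ is.

The function $\Lambda(z,\cdot)$ from \eqref{char} is strictly convex. At $0$ it has the value $1$ and the derivative $J(z)-m(z)$. So $\theta(z)>0$ exactly when $J(z)<m(z)$. Moreover, $\Lambda(z,\vartheta)\le1$ for $\vartheta\le\theta(z)$, and $\Lambda(z,\vartheta)\ge1$ for $\vartheta\ge\theta(z)$. For a function $\vartheta$ and a sufficiently large $z_0$ put
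\[
\mathcal I(\vartheta)=\int_{z_0}^\infty\exp\Big(-\int_{z_0}^z\vartheta\,dH\Big)\,dH(z).
\]

\begin{proposition}\label{p:test}
Let $\vartheta$ be a finite, positive, non-increasing function.
\begin{itemize}
\item[(a)] If $\theta\ge\vartheta$ for large $z$ and $\mathcal I(\vartheta)<\infty$, then {\rm(R)} holds.
\item[(b)] If $\theta\le\vartheta$ for large $z$ and $\mathcal I(\vartheta)=\infty$, then $\mu=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
If $H$ is bounded above, then $\mathcal I(\vartheta)<\infty$ and $J(z)\to0$, so (R) follows from Theorem~\ref{t:explicit}. Assume from now on that $H(\infty)=\infty$.

\emph{Step 1: notation.} Take $z_0>z_+$ in $\II$ so large that the assumed inequality holds on $[z_0,\infty)$. We express all levels, including $Z_n$, in the coordinate $y=H(z)-H(z_0)$. Choose $b\ge\sup M$ such that $Z_1\le b$ whenever $Z_0\le0$.

For $y>0$ let $\tau_y$ be the waiting time after an infection at level $y$, and put
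\[
\chi_y=\min(J(y),b)-\tau_y,\qquad\lambda(y)=\EE e^{\vartheta(y)\chi_y}.
\]
Then $\chi_y\le b$ and $\PP(\chi_y<-s)\le\overline\Phi(s)$. In case (a) we have $J<m\le b$, so there is no truncation, $\EE\chi_y\le0$ and $\lambda\le1$. In case (b) we have $\lambda\ge1$. This follows from $\theta\le\vartheta$ where $J\le b$, and from Jensen's inequality where $J>b$.

Let $\mathsf L\phi(y)=\EE\phi(y+\chi_y)-\phi(y)$ for $y>0$, and $\mathsf L\phi=\mathsf T\phi-\phi$ for $y\le0$. For non-decreasing $\phi$ we have $\mathsf L\phi\le\mathsf T\phi-\phi$, with equality in case (a).

\emph{Step 2: the test function.} Put
\[
w(y)=\exp\int_0^y\vartheta\big((s-b)^+\big)\,ds\quad(y\ge0),\qquad w(y)=0\quad(y<0).
\]
Let $U(y)=\int_{-\infty}^yw$ and $U_Y=\min(U,U(Y))$. For $y\ge0$ the ratio of $w(y)$ to $\exp\int_0^y\vartheta$ lies in $[1,e^{b\vartheta(0)}]$. So $\mathcal I(\vartheta)<\infty$ if and only if $\int_0^\infty dy/w(y)<\infty$. Also $w(y)\le w(y+s)\le e^{\vartheta(0)s}w(y)$ for $y,s\ge0$.

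For $y>0$ we compare $w(y+s)/w(y)$ with $e^{\vartheta(y)s}$ in the formula $\mathsf LU(y)=\EE\int_0^{\chi_y}w(y+s)\,ds$. This gives
\begin{equation}\label{LU}
\mathsf LU(y)=w(y)\Big(\frac{\lambda(y)-1}{\vartheta(y)}+\delta(y)\Big),
\end{equation}
where
\begin{multline*}
\delta(y)=\int_0^b\Big(\frac{w(y+s)}{w(y)}-e^{\vartheta(y)s}\Big)\PP(\chi_y>s)\,ds\\
+\int_0^\infty\Big(e^{-\vartheta(y)s}-\frac{w(y-s)}{w(y)}\Big)\PP(\chi_y<-s)\,ds .
\end{multline*}
Both integrands are non-negative, because $\vartheta((v-b)^+)\ge\vartheta(y)$ for $v\le y+b$. Thus $\delta\ge0$.

Let $\phi_s(y)=e^{-s\vartheta(y)}$ for $y\ge0$, and $\phi_s(y)=0$ for $y<0$. Monotonicity of $\vartheta$ gives $w(y-s)/w(y)\ge\phi_s(y-s-b)$, and hence
\[
\delta(y)\le b\big(e^{b\vartheta((y-b)^+)}-e^{b\vartheta(y)}\big)+\int_0^\infty\big(\phi_s(y)-\phi_s(y-s-b)\big)\overline\Phi(s)\,ds .
\]
Fix $h>0$ and put $I_j=(jh,(j+1)h]$. If $\phi$ is monotone with oscillation at most $A$, then telescoping gives
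\[
\sum_{j\ge0}\sup_{y\in I_j}|\phi(y)-\phi(y-d)|\le A(d/h+2),\qquad d\ge0 .
\]
Each $\phi_s$ is monotone with values in $[0,1]$. Therefore $\delta_j=\sup_{I_j}\delta$ satisfies
\begin{equation}\label{sum}
\sum_{j\ge0}\delta_j\le C+\int_0^\infty\Big(\frac{s+b}h+2\Big)\overline\Phi(s)\,ds<\infty .
\end{equation}

\emph{Step 3: proof of} (a). There is $h>0$ with $\PP(\chi_y\le-2h)\ge h$ for all $y>0$. Otherwise $\chi_y^-\to0$ in probability along some sequence of levels. The variables $\chi_y^2$ are uniformly integrable by (V), so $\EE\chi_y^+\le\EE\chi_y^-\to0$ along this sequence. Then $\EE\chi_y^2\to0$, contrary to (V).

Start the chain at $y_0$, and let $\rho_n(B)=\EE_{y_0}\sum_{i<N\wedge n}\one_B(Z_i)$. Take $Y=jh$ with $j\ge1$. Dynkin's formula for the bounded function $U_Y$ gives
\begin{equation}\label{dynkin}
0\le\EE_{y_0}U_Y(Z_{N\wedge n})\le U(y_0)+\int\mathsf LU_Y\,d\rho_n .
\end{equation}
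We estimate the integrand on three sets.
\begin{itemize}
\item On $(-\infty,0]$ we have $\mathsf LU_Y\le U(b)$. The $\rho_n$-measure of this set is uniformly bounded, by Lemma~\ref{l:visits}.
\item On $(0,Y]$ we have $\mathsf LU_Y\le\mathsf LU\le w\delta$, by \eqref{LU}.
\item On $(Y,\infty)$ we have $\mathsf LU_Y\le0$. From a point of $I_j$ the chain falls to $Y-h$ or lower with probability at least $h$. So on $I_j$,
\[
\mathsf LU_Y\le-h^2w(Y-h)\le-h^2e^{-h\vartheta(0)}w(Y).
\]
\end{itemize}
Put $a_j=w(jh)\rho_n(I_j)$. Then \eqref{dynkin} yields
\[
a_j\le C\Big(1+U(y_0)+\sum_{i<j}\delta_ia_i\Big),
\]
with $C$ independent of $j$, $n$ and $y_0$. For $j=0$ this follows from Lemma~\ref{l:visits}. By \eqref{sum} and the discrete Gronwall inequality, $a_j\le C(1+U(y_0))$. Summing $\rho_n(I_j)$ over $j$ and letting $n\to\infty$, we get
\[
\EE_{y_0}N\le C(1+U(y_0))\Big(1+\sum_{j\ge0}\frac1{w(jh)}\Big)<\infty .
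\]
Hence there are infinitely many marks almost surely, and $e=0$. Since $m$ is bounded and $\nu$ is concentrated below $0$, we also have $\mu<\infty$.

\emph{Step 4: proof of} (b). Suppose that $\mu<\infty$. Then $\rho$ is finite, because $m\ge\varepsilon^2$, and it is invariant by Theorem~\ref{t:sweep}. By \eqref{LU}, $\mathsf LU\ge0$ on $(0,\infty)$. On $(-\infty,0]$ we have $\mathsf LU=\mathsf TU\ge0$.

Since $\mathcal R_*$ is unbounded, the chain started from $\nu$ enters $(0,\infty)$ before $N$ with positive probability. Therefore
\[
c_1=\int_{(-\infty,0]}\mathsf LU\,d\rho>0 .
\]
Let $Y\ge b$. For $y\le Y$,
\[
\mathsf LU_Y(y)\ge\mathsf LU(y)-bw(Y+b)\one_{\{y>Y-b\}} .
\]
For $y>Y$,
\[
\mathsf LU_Y(y)\ge-w(Y)\,\EE(Y-y-\chi_y)^+\ge-w(Y)\int_{y-Y}^\infty\overline\Phi(s)\,ds .
\]
Define
\[
\beta(s)=be^{b\vartheta(0)}\one_{(-b,0]}(s)+\one_{(0,\infty)}(s)\int_s^\infty\overline\Phi(a)\,da .
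\]
This function is integrable by (V). Invariance of $\rho$ gives
\[
0=\int(\mathsf TU_Y-U_Y)\,d\rho\ge\int\mathsf LU_Y\,d\rho\ge c_1-w(Y)\int\beta(y-Y)\,\rho(dy).
\]
Divide by $w(Y)$ and integrate over $Y\ge b$. We obtain
\[
c_1\int_b^\infty\frac{dY}{w(Y)}\le\rho(\mathbb R)\int\beta<\infty ,
\]
which contradicts $\mathcal I(\vartheta)=\infty$.
\end{proof}

\begin{theorem}\label{t:test}
Assume {\rm(A1)--(A5)}, {\rm(I)}, {\rm(N)} and {\rm(V)}. Suppose that $\mathcal R_*$ is unbounded and that $\theta$ is monotone for large $z$. Then the semigroup is asymptotically stable if and only if $\mathcal I(\theta)<\infty$. Otherwise it is sweeping from every $X_r$.
\end{theorem}

\begin{proof}
By Theorems~\ref{t:sweep} and~\ref{t:iff}, it suffices to show that $\mathcal I(\theta)<\infty$ implies (R) and that $\mathcal I(\theta)=\infty$ implies $\mu=\infty$. If $H$ is bounded above, then $\mathcal I(\theta)<\infty$, and (R) holds as in the previous proof. Otherwise there are three cases.

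If $\theta$ has a positive limit, then $\mathcal I(\theta)<\infty$, and we use Proposition~\ref{p:test}(a) with a constant $\vartheta$. If $\theta=0$ for large $z$, then $\mathcal I(\theta)=\infty$, and we use (b) with $\vartheta=e^{-H}$. In the remaining case $\theta$ is positive and decreases to zero, and we take $\vartheta=\theta$.
\end{proof}

\section{Examples and final remarks}\label{s:ex}
Except in Example~\ref{e:thr}, we take $\II=[\min G,\infty)$. Where $G$ is given only on a part of $[0,\infty)$, it is extended in any way that satisfies (A2) and (A3).

\begin{example}[Exponential decay and proportional boosting]
Let $F(x)=-cx$. Let $q=q(a)>0$ for $a>0$, with mean $M$ and variance $\sigma^2<\infty$. For $G(x)=bx+K$ with $b\ge1$ and $K>0$, the function $J$ decreases to $c^{-1}\log b$. By Theorem~\ref{t:test} the semigroup is stable if and only if $\log b<cM$. For Poisson infections the two strict inequalities were treated in \cite{PR20}.

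Now let $\log b=cM$ and $G(x)=bx(1-\kappa/\log x)$ for large $x$, where $\kappa>0$. Suppose that $q$ has a finite third moment. Then $J$ increases to $M$, and
\[
\log\Lambda=\vartheta(J-M)+\tfrac12\sigma^2\vartheta^2+O(\vartheta^3),\qquad
\theta=\frac{2\kappa}{c^2\sigma^2H}+O(H^{-2}).
\]
So the semigroup is stable if and only if $2\kappa>c^2\sigma^2$. At the threshold, therefore, more regular infections favour stability.
\end{example}

\begin{example}[Re-infection dependent on the antibody level]
In \cite[Example 19]{PR} one has $F(x)=-cx$, and the infection rate is $\kappa\xi_t^{-p}$. There $M(x)=c^{-1}\log x+O(1)$ is unbounded on $\II$, so the theorems of \cite{PR} do not apply on this space.

For every $z$ we have $\PP_z(Z_1>y)\le\kappa y^{-p}/(cp)$. Hence for $\vartheta<cp$ the function $\mathsf TW$ is bounded, where $W(z)=z^{\vartheta/c}$. So $\Lambda(z,\vartheta)\to0$. By Theorem~\ref{t:explicit} the semigroup is stable whenever $\log G(z)=O(z^s)$ for some $s<p$. If $G(z)=O(z)$, then Theorem~\ref{t:rate} gives an exponential rate.
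\end{example}

\begin{example}[Threshold model with a bounded delay]\label{e:thr}
Let $F(x)=-x$, $\II=[3,6]$ and $q(x,a)=q_0(a-\log(x/2))$, where $q_0$ is a continuous density on $\mathbb R$ which is positive exactly on $(0,\log2)$. All infections occur at levels in $(1,2)$. For both functions $G$ below, (I) and (E) hold and (B0) fails.

If $G(z)=z+3$ on $[1,2]$, then $J$ is not constant and the semigroup is stable. If $G(z)=3z$ on $[1,2]$, then $J=\log3$ there, so (N) fails and the semigroup is not stable. Thus the positivity hypothesis of \cite{PR} is not necessary, but it cannot simply be deleted.
\end{example}

One might hope that the integral test holds without monotonicity, or with only a finite mean. Both statements are false, even when $q$ does not depend on $x$. In the next two examples $F(x)=-x$, $y=\log z$, and $G(z)=ze^{J}$ for large $z$.

\begin{example}[Oscillating boosts]
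Let $q(a)=e^{-a}$. Let $J\ge1/2$ be a smooth $1$-periodic function of $y$, with $dJ/dy\ne-1$ a.e. Suppose that $J=1/2$ on some interval and that $J\ge10$ on half of the period. Then $\theta$ is periodic and positive on an interval, so $\mathcal I(\theta)<\infty$.

The fractional part of the waiting time $\tau$ has a density larger than $1/2$. So the increments $J(y-\tau)-\tau$ of the post-infection level have conditional mean at least $3/2$ and bounded variance. By the strong law for martingales, the chain with this periodic $J$ on the whole line tends to infinity. Started high enough, it never leaves the region of large $y$, with positive probability. Hence $e\ne0$ and the semigroup is not stable.
\end{example}

\begin{example}[Infinite variance]
Let $\Phi(a)=(1+a)^{-3/2}$, so that $M=2$, and let $J=2-\kappa y^{-1/2}$ for large $y$. Then $\theta$ is monotone. As $\vartheta\to0$,
\[
\int_0^\infty e^{-\vartheta a}q(a)\,da=1-2\vartheta+(2\sqrt\pi+o(1))\vartheta^{3/2}.
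\]
So $\theta\sim\kappa^2/(4\pi y)$, and $\mathcal I(\theta)=\infty$ for $\kappa<2\sqrt\pi$.

On the other hand, for $V_0(y)=(y^+)^{3/2}$ we have
\[
\mathsf TV_0(y)-V_0(y)=-\tfrac32\kappa+\int_0^\infty\frac{V_0'(y)-V_0'(y-s)}{(1+J+s)^{3/2}}\,ds+O(y^{-1/2}).
\]
Substitute $s=yu$. By dominated convergence the integral tends to
\[
\tfrac32\int_0^\infty\big(1-\sqrt{(1-u)^+}\big)u^{-3/2}\,du=\tfrac32\pi .
\]
Lemma~\ref{l:foster} gives stability for $\kappa>\pi$. Thus for $\pi<\kappa<2\sqrt\pi$ the semigroup is stable although the integral diverges. Computations of this type for heavy-tailed chains appear in \cite{GMPW}.
\end{example}

Outside the range of Theorem~\ref{t:test}, the exact criterion remains that of Theorem~\ref{t:iff}. It involves the series \eqref{mu}, which we do not reduce to a single integral in general.

Finally, $\xi_t$ is a fixed function of $\eta_t$. So whenever the semigroup is stable, the distribution of the immune status converges in total variation, and the bound of Theorem~\ref{t:rate} carries over to it.

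\end{document}
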